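\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\half}{\tfrac12}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\lh}{(\!(\hbar)\!)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title{The Moyal cohomology of the spinning particle\\ with extended supersymmetry}
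\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Getzler proved that the Moyal cohomology of the $N=1$ spinning particle vanishes in negative degree. We settle the corresponding question for every $N$. If the R-symmetry $\so(N)$ is gauged, the vanishing holds in every dimension and every background. If it is not gauged, the vanishing fails for all $N\ge2$, and we calculate the negative cohomology in flat space. In Minkowski space of dimension $2d$, the cohomology of the gauged model lies in degrees $0$, $1$ and $d-1$; we determine the last group when $d\ge3$.
\end{abstract}

\section{Introduction}

\subsection{The spinning particle with $N$ supersymmetries}

We consider a massless particle with $N\ge1$ worldline supersymmetries, moving in a pseudo-Riemannian spin manifold $U$ of dimension $D$. In an orthonormal frame, its phase space has even coordinates $x^\mu,p_a$ and odd coordinates $\theta^a_i$, where $1\le a\le D$ and $1\le i\le N$. The constraints have leading terms
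\[
 q_i=\theta_i^ap_a ,\qquad \half p^2=\half\eta^{ab}p_ap_b .
\]
Repeated indices are summed. The R-symmetry algebra $\kk=\so(N)$ rotates the index $i$. Gauging it as well gives the particle of spin $N/2$ introduced in \cite{GT,HPPT}.

When $N=1$, the classical BRST cohomology is nonzero in every negative degree \cite{G1,G2}, contrary to what the Batalin--Fradkin--Vilkovisky formalism assumes. Getzler \cite{G} showed that quantization repairs this: the cohomology defined by the Moyal bracket lies in degrees $0$ and $1$. We will see that for larger $N$ the outcome is decided by the R-symmetry, which is invisible when $N=1$.

\subsection{The BRST formalism}

It is convenient to quantize the odd coordinates and the ghosts first. Let $\Sp$ be the $\mathbb Z/2$-graded spinor module of the Clifford algebra
\[
 \theta^a_i\theta^b_j+\theta^b_j\theta^a_i=\delta_{ij}\eta^{ab}.
\]
If $ND$ is even, this algebra is $\End(\Sp)$. If $ND$ is odd, we adjoin one further generator in order to define $\Sp$, as in \cite{G}; this merely replaces the complex of observables by two copies of itself. Introduce even ghosts $\gamma_i$ and an odd ghost $c$, all of degree $1$, and set
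\[
 \F=\C[\gamma_1,\dots,\gamma_N,c]\otimes\Sp,\qquad
 \beta_i=\partial/\partial\gamma_i,\qquad b=\partial/\partial c .
\]
With $\psi^a=\gamma_i\theta^a_i$ and $\gamma^2=\gamma_i\gamma_i$, the flat BRST charge is
\[
 S=\psi^ap_a+\half c\,p^2-\gamma^2b ,\qquad S^2=0 .
\]
It commutes with the action of $\kk$ on $\F$ by the operators $J_{ij}+L_{ij}$, $i<j$, where
\[
 J_{ij}=\eta_{ab}\theta^a_i\theta^b_j,\qquad L_{ij}=\gamma_i\beta_j-\gamma_j\beta_i .
\]

Let $V_\lambda$ be an irreducible representation of $\kk$ occurring in $\F$, with highest weight $\lambda$. For a $\kk$-module $W$, write $W_\lambda=\Hom_\kk(V_\lambda,W)$. Let $|\lambda|=|\lambda_1|$ be the largest modulus of an eigenvalue of $J_{12}+L_{12}$ on $V_\lambda$, with $|\lambda|=0$ if $N=1$, and put
\[
 \ell(\lambda)=\max(0,|\lambda|-D/2).
\]
The eigenvalues of $J_{12}$ on $\Sp$ have modulus at most $D/2$, and those of $L_{12}$ on $\F^j$ have modulus at most $j$. Hence
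\begin{equation}\label{low}
 \F^j_\lambda=0\quad\text{for } j<\ell(\lambda).
\end{equation}
The spin group of $U$ acts on $\Sp$ and commutes with $\kk$, so $\F^j$ and $\F^j_\lambda$ define vector bundles on $U$. These may be tensored with a fixed auxiliary bundle.

\subsection{The Moyal bracket}

For vector bundles $E$ and $E'$ on $U$, let $\CD^+(E,E')$ be the space of power series in $\hbar$ whose coefficients are sections of $\Hom(E,E')$ over $T^*U$, polynomial in $p$. The covariant symbol calculus \cite{Pflaum}, twisted by the magnetic field if there is one, gives an associative product $\circ$ on these spaces. Modulo $\hbar$ it is composition of homomorphisms. Put $\CD(E,E')=\CD^+(E,E')[\hbar^{-1}]$ and $\CD=\CD(\C,\C)$. The algebras of observables of the ungauged and gauged particles are
\[
 \CB^k=\prod_j\CD(\F^j,\F^{j+k}),\qquad
 \CB^k_\lambda=\prod_j\CD(\F^j_\lambda,\F^{j+k}_\lambda).
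\]

An element of $\CB^k$ is a normal-ordered series $\sum\gamma^Ic^\epsilon a_{IJ\epsilon\epsilon'}\beta^Jb^{\epsilon'}$ of degree $k$, with coefficients in $\CD(\Sp,\Sp)$. Thus $\CB$ is complete for the filtration by ghosts, as the general framework of \cite[Section~1.2]{G} requires. The finite sums form a subalgebra $\CB_\pol$. The algebra in which the calculations of \cite{G} are made lies between $\CB_\pol$ and $\CB$; for $N=1$ all three have the same cohomology (Lemma~\ref{compare}).

If $e\in\CB$ is the projection onto the $\kk$-invariants, then $\CB_0=e\CB e=(\CB/\CB\kk)^\kk$ is the quantum Hamiltonian reduction of $\CB$. In other words, the R-symmetry is imposed directly, without ghosts of its own, as in \cite{BG}. Other values of $\lambda$ correspond to reduction at a coadjoint orbit, or to a Chern--Simons term when $N=2$. For $N=1$, we have $\CB_0=\CB$.

By a \emph{background} we mean an odd element $S_\hbar\in\CB^1_\lambda$, with components in $\CD^+$, such that
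\[
 S_\hbar\circ S_\hbar=0,\qquad S_\hbar\equiv S\pmod\hbar .
\]
The \emph{Moyal cohomology} is the cohomology of $\delta=[S_\hbar,-]$. Examples include the following.
\begin{itemize}
\item In flat space, take $S_\hbar=S$. This also defines a differential on $\CB$.
\item For $N=1$, take $S_\hbar=\gamma q+c\,q\circ q-\gamma^2b$, where $q$ is the symbol of any operator of Dirac type. Up to rescaling of the odd coordinates and ghost variables by powers of $\hbar^{1/2}$, this includes the charge of \cite{G}.
\item For $N=2$, take as supercharges the exterior differential and the codifferential of any metric.
\end{itemize}
The definition does not ask the constraints to close to a Lie superalgebra. This is relevant to curved backgrounds with $N\ge3$, where their algebra is nonlinear \cite{BCL}.

We prove three results.
\begin{enumerate}
\item For all $N$, $D$ and $\lambda$, and in every background, $H^k(\CB_\lambda)=0$ for $k<0$ (Theorem~\ref{general}). This theorem contains that of \cite{G} as the case $N=1$.
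\item Gauging the R-symmetry cannot be omitted. In flat space we calculate $H^k(\CB)$ for all $k<0$ (Theorem~\ref{negative}). If $N\ge2$ and $D\ge2$, each of these groups is infinite-dimensional, and this remains true with polynomial ghosts (Corollary~\ref{fails}).
\item On convex open subsets of flat space we calculate $H^k(\CB_\lambda)$ for all $k\ge2$ (Theorem~\ref{positive}). For $N\ge2$ and $D=2d$, the cohomology of $\CB_0$ lies in degrees $0$, $1$ and $d-1$. It is concentrated in degrees $0$ and $1$ exactly when $D$ is $2$ or $4$ (Corollary~\ref{degrees}).
\end{enumerate}
In degrees $0$ and $1$, we only identify the cohomology with Ext groups of the module of field equations. For $N\ge2$, the gauged results concern the reduction of the complete algebra $\CB$; we do not treat the reduction of $\CB_\pol$.

The proofs do not use the classical BRST cohomology. Once the odd coordinates and ghosts are quantized, the complex of symbols of the gauged model is already a resolution. We show this using the Laplacian of Kostant \cite{Kostant}, for $\mathfrak{osp}(N|2)$ acting on spinor-valued polynomials. Cheng, Kwon and Wang \cite{CKW} study Kostant homology of such oscillator modules in general; we prove directly what we need. Lemma~\ref{dual} applies the geometric method for syzygies \cite{Weyman}. The description of quantum BRST cohomology by endomorphisms of a resolution is due to Sevostyanov \cite{Sev}.

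Boffo, Grassi, Hulik and Sachs \cite{BGHS} calculate the cohomology of \emph{states} for $N=2$, and find topological sectors outside the physical range of the R-charge. Fink, Gou, Holbach and Hulik \cite{FGHH} find a similar tower of states in a twisted model, which gauging the R-symmetry removes. The spaces $Y^m$ below are the analogues of these sectors for general $N$, and they account for all of the negative cohomology of operators. For even $N$, Bekaert and Grigoriev \cite{BG} study the symmetries of the field equations, which correspond to degree $0$.

\section{The Koszul complex of the spinning particle}

This section is algebraic, so we choose a complex basis in which $\eta^{ab}=\delta^{ab}$. Let $P=\C[p_1,\dots,p_D]$. For $m\ge1$, define
\[
 Y^m=\{y\in\C[\gamma]_m\otimes\Sp\mid \theta^a_i\beta_i\,y=0\text{ for all }a\}.
\]

\begin{lemma}\label{hodge}
Let $p_a$ act on $\C[x]$ by $\partial_a$. For $m\ge1$, the inclusion of $Y^m$ as constant functions induces an isomorphism $Y^m\cong H^m(\F\otimes\C[x],S)$.
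\end{lemma}

\begin{proof}
Give $\F\otimes\C[x]$ a Hermitian inner product in which the $\theta^a_i$ are self-adjoint and
\[
 \partial_a^*=x^a,\qquad \gamma_i^*=\beta_i,\qquad c^*=2b .
\]
Let $n_x$ and $n_\gamma$ be the degrees in $x$ and $\gamma$. The operator $S$ preserves the finite-dimensional eigenspaces of $n_x+n_\gamma+2cb$, so its cohomology is the kernel of $[S,S^*]$. Write $\Delta=\partial_a\partial_a$ and $r^2=x^ax^a$. Then
\[
 S=\gamma_iq_i+\half c\Delta-\gamma^2b,\qquad
 S^*=\beta_iq_i^*+r^2b-\half\beta^2c,\qquad q_i^*=\theta^a_ix^a .
\]
The mixed terms
\[
 [\gamma_iq_i,r^2b]=-2\gamma_ibq_i^*,\qquad [-\gamma^2b,\beta_iq_i^*]=2\gamma_ibq_i^*
\]
cancel in $[S,S^*]$, and so do their adjoints. The other two mixed terms vanish because $b^2=c^2=0$. Since $[q_i,q_j^*]=\delta_{ij}n_x+\theta^a_i\theta^a_j$ and $[\Delta,r^2]=4n_x+2D$, we have
\begin{align*}
 [\gamma_iq_i,\beta_jq_j^*]&=n_\gamma n_x+\psi^a\psi^{a*}+q_i^*q_i,\\
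 [\half c\Delta,r^2b]&=cb\,(2n_x+D)+\half r^2\Delta .
\end{align*}
Therefore
\[
 [S,S^*]=n_\gamma n_x+\psi^a\psi^{a*}+q_i^*q_i+cb\,(2n_x+D)+\half r^2\Delta+[\gamma^2b,(\gamma^2b)^*].
\]
All six terms are nonnegative, so a harmonic element $y$ of degree $m\ge1$ is killed by each of them. By the fourth, $y$ is free of $c$, and hence $n_\gamma y=my$. By the first, $y$ is constant. By the second, $\psi^{a*}y=\theta_i^a\beta_iy=0$.

Conversely, if $y\in Y^m$, then $\beta^2y=2(\psi^{1*})^2y=0$, and all six terms kill $y$.
\end{proof}

\begin{lemma}\label{types}
If $N=1$, then $Y^m=0$. If $N\ge2$, then $Y^m\ne0$, and every constituent $V_\lambda$ of $Y^m$ satisfies $\ell(\lambda)=m$.
\end{lemma}

\begin{proof}
If $N=1$, the operator $\theta^1\beta$ is injective in positive degree.

Let $N\ge2$. The operators $\theta^a_1+i\theta^a_2$ anticommute and square to zero, so they kill some $s\ne0$. Then $(\gamma_1+i\gamma_2)^ms\in Y^m$.

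We have seen that the elements of $Y^m$ are harmonic in $\gamma$. The harmonic polynomials of degree $m$ have highest weight $\nu=(m,0,\dots,0)$, or $\nu=\pm m$ if $N=2$. Let $V_\mu$ be a constituent of $\Sp$, and let $\chi(\lambda)=(\lambda,\lambda+2\rho)$ be the Casimir eigenvalue. On a constituent $V_\lambda$ of $V_\nu\otimes V_\mu$,
\[
 \psi^a\psi^{a*}=\frac{mD}2+\sum_{i<j}L_{ij}J_{ij}
 =\frac{mD}2-\frac{\chi(\lambda)-\chi(\nu)-\chi(\mu)}2 .
\]
Now $\chi(\lambda)\le\chi(\nu+\mu)$, with equality only if $\lambda=\nu+\mu$, and
\[
 \half\bigl(\chi(\nu+\mu)-\chi(\nu)-\chi(\mu)\bigr)=(\nu,\mu)\le m|\mu|\le mD/2 .
\]
So $\psi^a\psi^{a*}$ vanishes only if $\lambda=\nu+\mu$ and $(\nu,\mu)=mD/2$. In that case $|\lambda|=m+D/2$.
\end{proof}

The \emph{Koszul complex} is $K_m=\Hom(\F^m,P)$, with differential $\phi\mapsto\phi S$.

\begin{corollary}\label{koszul}
For $m\ge1$, evaluation at $p=0$ followed by restriction to $Y^m$ is an isomorphism of $P$-modules $H_m(K)\cong(Y^m)^*$, where the $p_a$ act on the right-hand side by zero. The complex $\Hom(\F_\lambda,P)$ has homology only in degree $\ell(\lambda)$.
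\end{corollary}

\begin{proof}
The pairing $(\phi,u)\mapsto(\phi(\partial)u)(0)$ identifies $K$ with the graded dual of $\F\otimes\C[x]$. Apply Lemmas~\ref{hodge} and~\ref{types}, together with \eqref{low}.
\end{proof}

For the positive degrees, we also need the complex $\F\otimes P$. Let $R=\C[\gamma]/(\gamma^2)$. Setting $c=\gamma^2=0$ gives a map
\begin{equation}\label{small}
 \F\otimes P\longrightarrow C=(R\otimes\Sp\otimes P,\ \psi^ap_a).
\end{equation}
Its kernel is the direct sum of $c\F\otimes P$ and the isomorphic image of this module under $S$. The kernel is thus contractible, and it is a direct summand in each degree, so \eqref{small} is a homotopy equivalence.

If $N=1$, then $R_j=0$ for $j>1$. If $N\ge2$, then $R_j$ is isomorphic to the space of harmonic polynomials of degree $j$. If $V_\lambda$ occurs in $R_j\otimes\Sp$, then a constituent of $R_j$ occurs in $V_\lambda\otimes\Sp^*$, so
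\begin{equation}\label{high}
 (R_j\otimes\Sp)_\lambda=0\quad\text{for } j>|\lambda|+D/2 .
\end{equation}
In either case $C_\lambda$ is bounded. Let $Z^m=H^m(C)$. Since $q_1^2=\half p^2$ is injective, $Z^0=0$.

Suppose that $N\ge2$. Let $\CQ\subset\mathbb P^{N-1}$ be the quadric $\gamma^2=0$, and let $\CE\subset\Sp\otimes\CO_\CQ$ be the common kernel of the $\psi^a$. When $D=2d$, put
\[
 \T=\begin{cases}\C^2,&N=2,\\
 \Lambda(\C^{N-2}\otimes\C^{d+1})^{\so(N-2)},&N\ge3.\end{cases}
\]
This space is never zero. Its dimension is $2^{d+1}$ for $N=3$ and $\binom{2d+2}{d+1}$ for $N=4$.

\begin{lemma}\label{dual}
Let $N\ge2$.
\begin{enumerate}
\item[a)] For $m\ge2$, there is an isomorphism of $\kk$-modules $Z^m\cong\bigoplus_iH^i(\CQ,\CE(m-i))$. In particular, $Z^m$ is finite-dimensional, and the $p_a$ act on it nilpotently.
\item[b)] Let $D=2d$. Then $Z^m_0=0$ for $m\ge2$, $m\ne d$. If $d\ge2$, then $Z_0^d\cong\T$, and there is an isomorphism of $P$-modules $Z^1_0\cong M_0$, where
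\[
 M=(\Sp\otimes P)\big/\textstyle\sum_iq_i(\Sp\otimes P).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the complex of sheaves $\CO_\CQ(j)\otimes\Sp\otimes P$, $j\in\mathbb Z$, with differential $\psi^ap_a$. Let $\hat Z^m$ be its hypercohomology. At a point of $\CQ$, the $\psi^a$ generate an exterior algebra over which $\Sp$ is free. The fibre of the complex is therefore a sum of Koszul complexes on $p_1,\dots,p_D$. It follows that for each $w\in\mathbb Z$, the summand $\CO_\CQ(j)\otimes\Sp\otimes P_{j-w}$, $j\ge w$, is a resolution of $\CE(w)$ placed in degree $w$. Hence
\[
 \hat Z^m\cong\bigoplus_iH^i(\CQ,\CE(m-i)).
\]

The fibre of the natural map $R\to\bigoplus_jR\Gamma(\CQ,\CO_\CQ(j))$ is the local cohomology of $R$ at the origin. As $R$ is a quadric hypersurface, this is concentrated in cohomological degree $N-1$, and its component of degree $2-N-j$ in $\gamma$ is $R_j^*$. So the map from $C$ to the complex calculating $\hat Z$ has fibre quasi-isomorphic to
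\[
 \cdots\longrightarrow R_2^*\otimes\Sp\otimes P\longrightarrow R_1^*\otimes\Sp\otimes P\longrightarrow\Sp\otimes P ,
\]
with the last term in degree $1$. The last map is $(u_i)\mapsto q_iu_i$. We obtain isomorphisms $Z^m\cong\hat Z^m$ for $m\ge2$, and an exact sequence of $P$-modules
\begin{equation}\label{exact}
 \hat Z^0\longrightarrow M\longrightarrow Z^1\longrightarrow\hat Z^1 .
\end{equation}
All of these maps are $\kk$-equivariant. This proves a); the $p_a$ act nilpotently because $Z^m$ is graded by the degree in $p$.

Let $D=2d$, so that $\Sp\cong\Lambda(\C^N\otimes\C^d)$ as a $\kk$-module. Suppose that $N\ge3$. The stabilizer in $\kk$ of a point $o\in\CQ$ is
\[
 \C t\oplus\so(N-2)\oplus\nn ,
\]
where $t$ has weight $1$ on the line $o$, and $\nn\cong\C^{N-2}$ is abelian of weight $1$. The fibre $\CE_o$ is the top weight space of $t$ in $\Sp$. It has weight $d$, is killed by $\nn$, and is isomorphic to $\Lambda(\C^{N-2}\otimes\C^d)$ as an $\so(N-2)$-module.

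By a theorem of Bott \cite{Bott}, the invariants in the cohomology of a homogeneous bundle are the invariants of the Levi subalgebra in the $\nn$-cohomology of its fibre. Thus
\[
 H^i(\CQ,\CE(w))^\kk=\bigl(\Lambda^i\nn^*\otimes\CE(w)_o\bigr)^{\C t\oplus\so(N-2)} .
\]
The weight of $t$ on $\Lambda^i\nn^*\otimes\CE(w)_o$ is $d-w-i$. Hence $\hat Z^m_0=0$ for every $m\ne d$, and
\[
 \hat Z^d_0\cong(\Lambda\nn^*\otimes\CE_o)^{\so(N-2)}\cong\T .
\]
If $N=2$, then $\CQ$ consists of two points, and the same argument applies to each of them with $\nn=0$. Part b) now follows from \eqref{exact}.
\end{proof}

\section{The Moyal cohomology of the spinning particle: flat case}

Let $U$ be a nonempty open subset of $\mathbb R^{D-1,1}$, and let $S_\hbar=S$. The algebra $\CD$ acts on $\CO=C^\infty(U)\lh$, with $p_a=\hbar\partial_a$. Rescaling $\gamma_i$ by $\hbar^{-1}$ and $c$ by $\hbar^{-2}$ replaces $p_a$ by $\partial_a$ in $S$. We do this, and identify $P$ with $\C[\partial]\subset\CD$. We use three facts.
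\begin{itemize}
\item The algebra $\CD$ is flat over $P$ on either side. Indeed, on either side $\CD^+$ is the $\hbar$-adic completion of a free module over the noetherian ring $\C[p,\hbar]$, and hence is flat over this ring.
\item We have $\CD/\sum\CD\partial_a\cong\CO$ and $\CD/\sum\partial_a\CD\cong\CO$. In the second case $\partial_a$ acts with the opposite sign.
\item If $U$ is convex, then $C^\infty(U)$, and hence $\CO$, is an injective $P$-module. This is the theorem of Ehrenpreis and Malgrange \cite[Section~7.6]{Hor}.
\end{itemize}

Let $\CH^m=H^m(\F\otimes\CO,S)$ be the cohomology of states. In particular,
\[
 \CH^0=\{u\in\Sp\otimes\CO\mid q_iu=0\text{ for all }i\}
\]
is the space of solutions of the field equations. The elements of $Y^m$ are constant cocycles, so the Moyal cohomology maps them to $\CH$.

\begin{theorem}\label{negative}
For all $N$ and $k<0$, the action of operators on states gives an isomorphism
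\[
 H^k(\CB)\cong\prod_{m\ge-k}\Hom(Y^m,\CH^{m+k}).
\]
If $U$ is convex, then $\CH^m\cong Y^m\lh$ for $m\ge1$.
\end{theorem}

\begin{proof}
Write $\F=\F'\oplus\F''$, where $\F'$ is the sum of the isotypic components with $\ell(\lambda)=0$ and $\F''$ is the sum of the others. As a complex,
\[
 \CB=\Hom(\F',\F\otimes\CD)\oplus\Hom(\F'',\F\otimes\CD).
\]
Filter both summands by the degree $j$ in the target. This filtration is complete. Hence if all the graded pieces of a summand have vanishing cohomology in some degree, so does the summand: successive coboundaries push a cocycle arbitrarily far into the filtration, and their primitives have a convergent sum.

The graded pieces of the first summand are $\F^j\otimes\Hom(\F',\CD)$, with differential given up to sign by right multiplication by $S$. By flatness and Corollary~\ref{koszul}, their cohomology lies in total degree $j\ge0$. So the first summand has no negative cohomology.

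By Lemma~\ref{types}, $Y=\bigoplus_{m\ge1}Y^m$ lies in $\F''$. Applying operators to $Y$ gives a filtered chain map
\[
 \Hom(\F'',\F\otimes\CD)\longrightarrow\Hom(Y,\F\otimes\CO).
\]
On graded pieces, it is the tensor product of $\F^j$ with the map $\Hom(\F'',\CD)\to\Hom(Y,\CO)$. The latter is a quasi-isomorphism, by flatness and Corollary~\ref{koszul}. The filtration argument, applied to the cone, shows that our chain map is a quasi-isomorphism. This proves the formula.

If $U$ is convex, then $\F\otimes\CO=\Hom_P(K,\CO)$ has cohomology $\Hom_P(H_m(K),\CO)$. For $m\ge1$, this is $Y^m\lh$.
\end{proof}

The isomorphism respects the left and right actions of $\kk$. The effect of gauging any reductive part of the R-symmetry may therefore be read off by taking invariants on both sides.

\begin{corollary}\label{fails}
If $N\ge2$ and $D\ge2$, then $H^k(\CB)$ is infinite-dimensional over $\C\lh$ for every $k<0$. The same holds for $\CB_\pol$, and for every subcomplex of $\CB$ containing $\CB_\pol$.
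\end{corollary}

\begin{proof}
Let $\kappa$ be a complex null covector with $\kappa_1\ne0$. The operators $\theta_i^a\kappa_a$ anticommute and square to zero, so they kill some $s\ne0$. Then $u_\kappa=e^{\kappa\cdot x}s$ lies in $\CH^0$. Fix a nonzero $y\in Y^{-k}$. By Theorem~\ref{negative}, there is a cocycle $a_\kappa\in\CB^k$ with $a_\kappa y=u_\kappa$.

We claim that left multiplication by $\partial_1^N$ kills the cohomology of $X_0=\CB/\CB_\pol$. Let $X_j$ be the cone of left multiplication by $\gamma_j$ on $X_{j-1}$. The sequence $\gamma_1,\dots,\gamma_N$ is regular on both $\CB_\pol$ and $\CB$, with the same quotient, so $X_N$ is acyclic. Since
\[
 [S,\eta_{1a}\theta^a_j]=\gamma_j\partial_1 ,
\]
and $\theta^a_j$ commutes with the $\gamma_i$, the operator $\gamma_j\partial_1$ acts by zero on $H(X_{j-1})$. Thus $\partial_1H(X_{j-1})$ lies in the kernel of $\gamma_j$, and this kernel is a quotient of $H(X_j)$. By descending induction, $\partial_1^{N-j}$ kills $H(X_j)$. This proves the claim.

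It follows that $\partial_1^Na_\kappa$ is cohomologous to a cocycle in $\CB_\pol$. This cocycle sends $y$ to $\kappa_1^Nu_\kappa$. As $\kappa$ varies these solutions are linearly independent, while coboundaries of degree $k$ kill $y$.
\end{proof}

We now turn to the positive degrees.

\begin{theorem}\label{positive}
Let $U$ be convex and $N\ge2$. For every $\lambda$ and $k\ge2$,
\[
 H^k(\CB_\lambda)\cong\bigoplus_{j\ge1}Z^{j+k}_\lambda\otimes\Hom_P(Z^j_\lambda,\CO).
\]
\end{theorem}

\begin{proof}
By \eqref{small}, $\CB_\lambda$ is homotopy equivalent to $\Hom_P(C_\lambda,X)$, where $X=C_\lambda\otimes_P\CD$ is regarded as a complex of right $P$-modules. By flatness, $H^m(X)=Z^m_\lambda\otimes_P\CD$.

Let $m\ge2$, and let $\nu_a$ be the action of $\partial_a$ on $Z^m_\lambda$. The module $H^m(X)$ is the quotient of $Z^m_\lambda\otimes\CD$ by the images of left multiplication by the operators $\partial_a-\nu_a$. By Lemma~\ref{dual}, $\exp(x^a\nu_a)$ is a polynomial, and it conjugates $\partial_a$ to $\partial_a-\nu_a$. Hence
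\[
 H^m(X)\cong Z^m_\lambda\otimes\CO ,
\]
which is an injective $P$-module. The projection from the cocycles of degree $m$ to $H^m(X)$ therefore extends to $X^m$. These extensions define a quasi-isomorphism
\[
 X/\tau_{\le1}X\longrightarrow\bigoplus_{m\ge2}(Z^m_\lambda\otimes\CO)[-m].
\]

The complex $C_\lambda$ is a bounded complex of free modules in nonnegative degrees. So $\Hom_P(C_\lambda,\tau_{\le1}X)$ vanishes above degree $1$, and for $k\ge2$ we obtain
\[
 H^k(\CB_\lambda)\cong\bigoplus_{m\ge2}Z^m_\lambda\otimes H^{k-m}\Hom_P(C_\lambda,\CO)
 \cong\bigoplus_{m\ge2}Z^m_\lambda\otimes\Hom_P(Z^{m-k}_\lambda,\CO).
\]
The last step uses injectivity again. Finally, $Z^j=0$ for $j\le0$.
\end{proof}

If $N\ge2$ and $D$ is odd, then $\F_0=0$, because the weights of $\F$ are not integral. For even $D$ we have the following result.

\begin{corollary}\label{degrees}
Let $U$ be convex, $N\ge2$ and $D=2d$. Then $H^k(\CB_0)=0$ unless $k$ is $0$, $1$ or $d-1$. If $d\ge3$, then
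\[
 H^{d-1}(\CB_0)\cong\T\otimes\CH^0_0\ne0 ,
\]
where $\CH^0_0$ is the space of solutions of the field equations of spin $N/2$.
\end{corollary}

\begin{proof}
The negative cohomology of $\CB_0=e\CB e$ vanishes by Theorem~\ref{negative}, since $Y^m$ has no invariants. By Lemma~\ref{dual}, the only term in Theorem~\ref{positive} that can be nonzero has $j=1$ and $k=d-1$. It equals $\T\otimes\Hom_P(M_0,\CO)$.

The space $\Hom_P(M_0,\CO)$ consists of the invariant elements of $\Sp^*\otimes\CO$ killed by the transposes of the $q_i$. The transposes of the $\theta^a_i$ make $\Sp^*$ an irreducible Clifford module. It is therefore isomorphic to $\Sp$, and the isomorphism is $\kk$-equivariant. Hence $\Hom_P(M_0,\CO)\cong\CH^0_0$.

To see that this space is nonzero, let $\kappa$ be null. Realize $\Sp$ as $\Lambda(\C^N\otimes\C^d)$ in such a way that the $\theta^a_i\kappa_a$ are annihilation operators. Then $e^{\kappa\cdot x}\cdot1$ is an invariant solution.
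\end{proof}

\section{The Moyal cohomology of the spinning particle: general case}

Now let $U$ be any pseudo-Riemannian spin manifold, and let $S_\hbar\in\CB^1_\lambda$ be any background. The quantum Koszul complex is the complex of left $\CD$-modules
\[
 \CK_m=\CD(\F^m_\lambda,\C),\qquad \phi\mapsto\phi\circ S_\hbar .
\]
By \eqref{low}, it vanishes below degree $\ell(\lambda)$. Let $\CM_\lambda$ be its homology in that degree. When $\ell(\lambda)=0$, this is the $\CD$-module of the field equations.

\begin{theorem}\label{general}
For all $N$, $D$ and $\lambda$, and in every background, $\CK$ is a projective resolution of $\CM_\lambda$, shifted by $\ell(\lambda)$, and
\[
 H^k(\CB_\lambda)\cong\Ext^k_\CD(\CM_\lambda,\CM_\lambda).
\]
In particular, the Moyal cohomology vanishes for $k<0$. It also vanishes for $k>1$ if $N=1$, and for $k>\min(D,|\lambda|+D/2)$ if $N\ge2$.
\end{theorem}

\begin{proof}
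Let $\CK^+_m=\CD^+(\F^m_\lambda,\C)$. The complex $\CK^+/\hbar\CK^+$ has differential $\phi\mapsto\phi S$. It is the direct sum, over the eigenvalues of $n_\gamma+2cb+\deg_p$, of the spaces of sections of finite complexes of vector bundles. At each point of $U$, the fibre of the sum is the complex $\Hom(\F_\lambda,P)$, tensored with a vector space if there is an auxiliary bundle. By Corollary~\ref{koszul}, it is exact in degrees $m>\ell(\lambda)$. The differentials have constant rank, so the complex of sections is exact in these degrees too.

Let $m>\ell(\lambda)$, and suppose that $\phi\in\hbar^n\CK^+_m$ satisfies $\phi\circ S_\hbar=0$. The leading coefficient of $\phi$ is a cycle modulo $\hbar$, so it equals $u_nS$ for some $u_n$. Then $\phi-\hbar^nu_n\circ S_\hbar$ is a cycle in $\hbar^{n+1}\CK^+_m$. Iterating, we obtain
\[
 \phi=\Bigl(\sum_{j\ge n}\hbar^ju_j\Bigr)\circ S_\hbar .
\]
Thus $\CK$ is exact in degrees $m>\ell(\lambda)$.

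Every vector bundle is a summand of a trivial bundle. Hence $\CK_m$ is a finitely generated projective module, and composition on the right gives
\[
 \CD(\F^j_\lambda,\F^{j+k}_\lambda)\cong\Hom_\CD(\CK_{j+k},\CK_j).
\]
Up to signs, this identifies the complex $\CB_\lambda$ with $\Hom_\CD(\CK,\CK)$. The cohomology of the latter is $\Ext_\CD(\CM_\lambda,\CM_\lambda)$, which vanishes in negative degree.

For the upper bound, use the $\kk$-invariant decomposition
\[
 \F\cong(R\otimes\Sp)\oplus(\gamma^2\C[\gamma]\otimes\Sp)\oplus(c\,\C[\gamma]\otimes\Sp).
\]
The component of $S_\hbar$ from the third summand to the second is $-\gamma^2b+O(\hbar)$, and so is invertible in each degree. Cancelling these two summands, as in \eqref{small}, gives a homotopy equivalent complex built on $(R\otimes\Sp)_\lambda$. If $N=1$, this resolution has length $1$. If $N\ge2$, then by \eqref{low} and \eqref{high} its length is at most
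\[
 |\lambda|+D/2-\ell(\lambda)=\min(D,|\lambda|+D/2). \qedhere
\]
\end{proof}

It remains to compare our complex with that of \cite{G}, in which the coefficient of each power of $\hbar$ is polynomial in the ghosts.

\begin{lemma}\label{compare}
Let $N=1$ and $S_\hbar=\gamma q+c\,q\circ q-\gamma^2b$. The inclusions of $\CB_\pol$ in the algebra of \cite{G}, and of that algebra in $\CB$, are quasi-isomorphisms.
\end{lemma}

\begin{proof}
Let $A$ be any of the three algebras, and let $A'$ consist of its elements that are free of $c$ when written in normal order. Since $\delta\gamma=0$ and $\delta c=-\gamma^2$, the space
\[
 I=cA+\gamma^2A=cA'\oplus\gamma^2A'
\]
is a subcomplex. The formula $\delta(cu)=-\gamma^2u-c\,\delta u$ shows that $\delta$ is injective on $cA'$ and that $I=cA'\oplus\delta(cA')$. So $I$ is acyclic. In each degree, the quotient $A/I$ involves only finitely many ghost monomials. It is therefore the same for the three algebras.
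\end{proof}

Theorem~\ref{general} thus recovers the theorem of \cite{G}, and extends it to every spin manifold and every operator $q$ of Dirac type. In this case the short resolution is given by $q$ itself. Writing $\CA=\CD(\Sp,\Sp)$, the two remaining groups are
\[
 H^0(\CB)\cong\frac{\{(a,a')\in\CA^2\mid q\circ a=a'\circ q\}}{\{(u\circ q,\,q\circ u)\mid u\in\CA\}},\qquad
 H^1(\CB)\cong\frac{\CA}{q\circ\CA+\CA\circ q}.
\]

\end{document}
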